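# Estimating the entire history of an anisotropic expanding spacetime from particle numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The numbers of particles created in an isotropic universe do not determine its expansion. We show that anisotropy removes this ambiguity. For a free scalar field in a Bianchi I spacetime that is static outside a finite time interval, the mean occupation numbers on any open set of momenta determine all three scale factors, as functions of time, up to a time translation. This holds under two explicit conditions, neither of which can be dropped. For a massive field and a net isotropic expansion, any nonzero transient anisotropy suffices. We also prove that time translation is the only null direction of the Fisher information, so that $d$ generic modes give an invertible Fisher matrix for $d$ independent parameters. The results are nonperturbative and cover every mass and curvature coupling, except that a massless conformal field cannot see the conformal factor.

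## I. Introduction

Quantum estimation theory bounds the covariance of unbiased estimators by the inverse of the quantum Fisher information matrix [1]. For this bound to describe an achievable precision, two things are needed. Different parameter values must produce different statistics, and the matrix must be invertible. Neither follows from the size of its diagonal entries.

Cosmological particle creation has been studied as an estimation problem in isotropic spacetimes [2,3]. Following work on entanglement in weakly anisotropic universes [4], de Sá Neto, da Paz, Carvalho and Costa [5] computed the single-mode Fisher information for an expansion volume $\epsilon$ and an expansion rate $\rho$. They used one fixed profile and first-order Bogoliubov coefficients, and found that the information depends on the direction of the momentum. They did not address whether the parameters can be recovered jointly.

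For arbitrary histories, the strongest results we know concern isotropic spacetimes. Schmidt and Floerchinger [6] reconstruct the expansion when both the particle number and the phase of the pair correlations are known. Without the phase, they find pairs of indistinguishable histories, and Ageeva and Stepanov [7] construct continuous families of them. This is the phase problem of one-dimensional scattering. It is usually resolved with prior information on the potential [8], or with a known reference layer or surrounding medium [9].

We have two aims. The first is to prove that, in an anisotropic universe, particle numbers alone determine the whole history (Theorem 1). The anisotropy acts as the reference, although it is unknown, may change sign and may overlap the expansion. The second is to find the exact null space of the Fisher information (Theorem 2). Section II defines the model and Section III develops the tools. Section IV treats the isotropic and anisotropic cases, and Section V concludes.

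## II. Physical model

We consider a real field obeying $(\Box+m^2+\xi R)\phi=0$, initially in the vacuum. The mass $m\ge0$ and the coupling $\xi$ are known, and $\xi=1/6$ is conformal coupling.

### A. Isotropic case

For $ds^2=a^2(\eta)(d\eta^2-d\mathbf x^2)$, the modes $\phi=a^{-1}f(\eta)e^{i\mathbf k\cdot\mathbf x}$ satisfy

$$f''+\left[k^2+m^2a^2+(6\xi-1)a''/a\right]f=0 .$$

The solution equal to $e^{-i\omega_{\rm in}\eta}$ in the static past becomes

$$f=\sqrt{\omega_{\rm in}/\omega_{\rm out}}\,\left(\alpha_{\mathbf k}e^{-i\omega_{\rm out}\eta}+\beta_{\mathbf k}e^{i\omega_{\rm out}\eta}\right)\tag{1}$$

in the static future. The mean particle number is $N_{\mathbf k}=|\beta_{\mathbf k}|^2=|\alpha_{\mathbf k}|^2-1$.

### B. Anisotropic case

Given $ds^2=dt^2-\sum_ja_j^2(t)dx_j^2$, set $3a^{-2}=\sum_ja_j^{-2}$, $1+h_j=a^2/a_j^2$ and $d\eta=dt/a$. Then

$$ds^2=a^2(\eta)\Big[d\eta^2-\sum_{j=1}^3\frac{dx_j^2}{1+h_j(\eta)}\Big],\qquad \sum_jh_j=0 .$$

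To first order, $-h_j$ is the perturbation used in [5]. Here $h=(h_1,h_2,h_3)$ need not be small.

A *history* is a smooth pair $(a,h)$, with $a>0$ and $h_j>-1$, that equals $(1,0)$ at all sufficiently early times and a constant $(a_+,h^+)$ at all sufficiently late times.

Put $b=\prod_j(1+h_j)^{-1/4}$ and $\phi=(ab)^{-1}fe^{i\mathbf k\cdot\mathbf x}$. In place of the $k_j^2$ we use the linear coordinates $\lambda=k^2$ and $y_j=k_j^2-k^2/3$, so that $y$ lies in the same plane as $h$. The exact mode equation is

$$f''+Qf=0,\qquad Q=\lambda+y\cdot h+U,\tag{2}$$

$$U=m^2a^2+(6\xi-1)\frac{(b^2a')'}{b^2a}+S .\tag{3}$$

Here $S=\xi R_0-b''/b$, and $R_0$ is the scalar curvature of the metric in square brackets. Thus $S$ depends only on $h$ and vanishes in the static regions. Equation (1) holds with

$$\omega_{\rm in}^2=\lambda+m^2,\qquad \omega_{\rm out}^2=\omega_{\rm in}^2+\Delta,\qquad \Delta=y\cdot h^++m^2(a_+^2-1).$$

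Our two conditions are the following.

* **(C1)** Some frequency changes: $h^+\ne0$ or $m^2(a_+^2-1)\ne0$.
* **(C2)** At some time, $h(\eta)$ is not a multiple of $h^+$.

For a transient anisotropy, $h^+=0$, they reduce to $m>0$, $a_+\neq1$ and $h\not\equiv0$.

## III. Methods

### A. Fisher information

The reduced state of mode $\mathbf k$ is diagonal in the number basis, with probabilities $N_{\mathbf k}^n/(1+N_{\mathbf k})^{n+1}$. Counting particles therefore attains its quantum Fisher information [2,5]. Modes with $\mathbf k_i\neq\pm\mathbf k_j$ are independent, so for parameters $\theta_1,\dots,\theta_d$,

$$\mathcal F_{\mu\nu}=\sum_i\frac{\partial_\mu N_{\mathbf k_i}\,\partial_\nu N_{\mathbf k_i}}{N_{\mathbf k_i}(1+N_{\mathbf k_i})}.\tag{4}$$

Each term has rank at most one. The single-mode matrix of [5] is thus singular, and $d$ parameters require at least $d$ modes.

### B. Analytic form of the spectrum

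Choose $[0,T]$ so that the histories under comparison vary only on a compact subset of $(0,T)$. Define

$$Y'=JY,\qquad J=\begin{pmatrix}0&1\\-Q&0\end{pmatrix},\qquad Y(0)=1,\qquad M=Y(T).$$

Let $\kappa_-^2=-\omega_{\rm in}^2$ and $\kappa_+^2=-\omega_{\rm out}^2$. Let $\psi$ and $\chi$ solve (2) with $(\psi,\psi')(0)=(1,\kappa_-)$ and $(\chi,\chi')(T)=(1,-\kappa_+)$. Their Wronskian is

$$W=\psi'\chi-\psi\chi'=\psi'(T)+\kappa_+\psi(T)=(\kappa_+,1)\,M\,(1,\kappa_-)^{\mathsf T}.$$

Since $\det M=1$,

$$W(\kappa_-,\kappa_+)\,W(-\kappa_-,-\kappa_+)=E-2\kappa_-\kappa_+,\tag{5}$$

where

$$E=M_{21}^2+\omega_{\rm in}^2M_{22}^2+\omega_{\rm out}^2M_{11}^2+\omega_{\rm in}^2\omega_{\rm out}^2M_{12}^2$$

is entire in $(\lambda,y)$. For $\kappa_-=-i\omega_{\rm in}$ and $\kappa_+=-i\omega_{\rm out}$, Eq. (1) gives $|W|^2=4\omega_{\rm in}\omega_{\rm out}|\alpha_{\mathbf k}|^2$. Hence

$$E=2\omega_{\rm in}\omega_{\rm out}(1+2N_{\mathbf k}).\tag{6}$$

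By (C2) there is a real vector $v$ in the $y$-plane with $v\cdot h^+=0$ and $q:=v\cdot h\not\equiv0$. The function $q$ has compact support. On a line $y=y_0+sv$, with $y_0$ real,

$$Q=\lambda+V+sq,\qquad V=U+y_0\cdot h,$$

and $\Delta$ does not depend on $s$. Changing the direction of the momentum thus tunes a coupling constant $s$ at fixed in and out frequencies.

By (C1), $\Delta\ne0$ for a dense set of $y_0$. We fix such a $y_0$ and write

$$\kappa_\mp=z\pm\frac{\Delta}{4z},\qquad \lambda=-m^2-\kappa_-^2 .$$

The map $z\mapsto-z$ reverses both $\kappa_\pm$, while $z\mapsto\hat z=\Delta/(4z)$ reverses only $\kappa_+$. Continuation between such sheets is used in the inverse resonance problem for steplike potentials [10].

The function $W(z,s)$ is holomorphic for $z\ne0$ and real for real arguments. The usual Volterra estimates show that solutions of (2) with fixed initial data, and hence $W$, are entire of order at most $1/2$ in $s$. They also give, uniformly for $\operatorname{Re}z\ge0$, $|z|\to\infty$ and $|s|\le1$,

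$$\psi=O(|e^{z\eta}|),\qquad \chi=O(|e^{z(T-\eta)}|),\qquad W=2ze^{zT}\,[1+O(1/z)].\tag{7}$$

### C. Zeros in the coupling constant

If $W(z,s)=0$, multiplying (2) by $\bar\psi$ and integrating gives

$$s\int_0^T q|\psi|^2=\int_0^T\!\Big[|\psi'|^2+(\kappa_-^2+m^2-V)|\psi|^2\Big]+\kappa_-+\kappa_+|\psi(T)|^2.\tag{8}$$

For large $|z|$, the real and imaginary parts of $\kappa_\pm$ have the same signs as those of $z$. If $\operatorname{Re}z\geq 0$ and $\operatorname{Im}z\neq0$, the imaginary part of the right side is therefore nonzero, with the sign of $\operatorname{Im}z$. If $z$ is large and positive, the right side exceeds $\frac12z^2\int|\psi|^2$. This proves the first property we need.

**(Z1)** *For large $|z|$ with $\operatorname{Re}z\ge0$, every zero $s$ of $W(z,\cdot)$ is nonreal if $z$ is nonreal. If $z$ is real, $|s|\ge cz^2$ for a constant $c>0$.*

Next, let $[t_1,t_2]$ be the convex hull of $\operatorname{supp}q$, and call the components of $[t_1,t_2]\setminus\operatorname{supp}q$ *gaps*. Let $\mathcal D$ be the set of Dirichlet eigenvalues of $-\partial_\eta^2-V$ on the gaps. It is a countable subset of $\mathbb R$.

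Fix $z$ with $\lambda\notin\mathcal D$. Suppose that there are zeros $s_n\to\infty$ with $\operatorname{Re}s_n\int q|f_n|^2\le0$, where $f_n$ is $\psi$ normalized in $L^2(t_1,t_2)$. Outside $[t_1,t_2]$ the equation does not involve $s$. So at each $t_i$ all the $f_n$ satisfy one fixed boundary condition, either $f=0$ or $f'=c_if$. Integration by parts and the trace inequality give

$$0\ge\operatorname{Re}s_n\int q|f_n|^2\ge\tfrac12\int_{t_1}^{t_2}|f_n'|^2-\text{const}.$$

The $f_n$ are thus bounded in $H^1$, and a subsequence converges uniformly to some $f$ of norm one. Dividing (2) by $s_n$ and taking the distributional limit gives $qf=0$, so $f$ vanishes on $\operatorname{supp}q$. On each gap, $f$ solves the Dirichlet problem and vanishes because $\lambda\notin\mathcal D$. This contradiction proves:

**(Z2)** *If $\lambda\notin\mathcal D$, all sufficiently large zeros satisfy $\operatorname{Re}s\int q|\psi|^2>0$.*

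Call $z$ *admissible* if $z=-i\omega$ with $\omega$ large and positive, and $\lambda\notin\mathcal D$. There are uncountably many such $z$. For them, (8) gives $\operatorname{Im}s\int q|\psi|^2<0$. The zeros of $W(-z,\cdot)$ are the complex conjugates of those of $W(z,\cdot)$. Therefore:

**(Z3)** *For admissible $z$, the large zeros of $W(z,\cdot)$ have $\operatorname{Re}s\operatorname{Im}s<0$, and those of $W(-z,\cdot)$ have $\operatorname{Re}s\operatorname{Im}s>0$.*

Properties (Z1) and (Z3) also hold when $q\equiv0$, since (8) then excludes zeros for these $z$.

Finally, suppose that $W(z,\cdot)\equiv0$ for some $z$. Imaginary $s$ would violate (Z2) unless $\lambda\in\mathcal D$, so $\lambda$ is real. Since $\psi'(T)=-\kappa_+\psi(T)$, the value $\psi(T)$ never vanishes. It is entire of order at most $1/2$ in $s$, so it is constant.

For real $s$, $\operatorname{Re}\psi$ is then a nonzero real solution with fixed Cauchy data at both ends. Its Prüfer angle at $T$ is continuous in $s$ and fixed modulo $2\pi$, so its number of zeros in $[0,T]$ stays bounded. This contradicts Sturm comparison on an interval where $sq\to+\infty$. We obtain a complex-energy version of a result of Killip and Sims [11]:

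**(Z4)** *If $q\not\equiv0$, then $W(z,\cdot)\not\equiv0$ for every $z\ne0$.*

### D. Excluding finitely many poles

Property (Z3) controls all but finitely many zeros. The following lemma deals with the rest.

**Lemma.** *Let $\Phi(z,s)$ be holomorphic for $r_0<|z|\le\infty$ and $|s|<1$, and meromorphic in $s\in\mathbb C$ for each large $z$. Suppose that $\Phi(z,\cdot)$ is rational for uncountably many $z$ with $|z|>r_0$. Suppose also that, for large $|z|$, its poles are nonreal when $z$ is nonreal and satisfy $|s|\ge cz^2$ when $z$ is real. Then $\Phi$ is a polynomial in $s$ of bounded degree.*

*Proof.* Write $\Phi=\sum_n\Phi_n(z)s^n$. By Kronecker's criterion, a power series over a field is rational exactly when its Hankel matrix $(\Phi_{i+j+1})_{i,j\geq0}$ has finite rank. For some $p$, this rank is at most $p$ at uncountably many $z$. All minors of size $p+1$ then vanish identically.

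Hence $\Phi=P_1/P_2$, where $P_1$ and $P_2$ are coprime polynomials in $s$ over the field of functions meromorphic on $r_0<|z|\le\infty$. Their resultant is nonzero for large $z$, so every root of $P_2(z,\cdot)$ is then a pole.

If $P_2$ has positive degree, Puiseux's theorem gives a continuous root $s(z)=c_0z^\gamma[1+o(1)]$ on $0\le\arg z\le\pi$, with $c_0\neq0$. The bound for real $z$ forces $\gamma\ge2$. Along a large semicircle, $\arg s$ increases by $\gamma\pi+o(1)>\pi$. Thus $s(z)$ is real at some nonreal $z$, a contradiction. ∎

## IV. Results

### A. Isotropic case

We first show that finite duration does not by itself give uniqueness. The construction is the standard Darboux pairing [12], used for massless isotropic modes in [6]. It works for every anisotropy that violates (C2).

Let $h=g(\eta)h^+$, where $g$ is smooth, equal to $0$ in the past and equal to $1$ in the future. The isotropic case is $h^+=0$. Choose $a_+\ne1$ with $1+(a_+^2-1)g>0$, and for a constant $c\ne0$ set

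$$U_{1,2}=m^2[1+(a_+^2-1)g]+c^2g(1-g)\pm cg' .$$

For $\xi=1/6$ these potentials come from the scale factors $a^2=(U_{1,2}-S)/m^2$. Both are positive for large $m$. In the isotropic case they are positive for any $m>0$ if $c$ is small.

With $w=(\Delta+c^2)/(2c)-cg$, the coefficients in (2) become

$$Q_{1,2}=\Omega^2-w^2\mp w',\qquad \Omega^2=\omega_{\rm in}^2+w(-\infty)^2=\omega_{\rm out}^2+w(+\infty)^2 .$$

The operator $\partial_\eta-w$ maps solutions of the first equation to solutions of the second. It multiplies every in and out plane wave by a number of modulus $\Omega$. The two histories therefore have the same $N_{\mathbf k}$ for all $\mathbf k$.

They are not translates of each other. By uniqueness for first-order differential equations, each $U_i$ first departs from $m^2$ when $g$ first departs from zero. A translation would have to be trivial, yet $U_1\ne U_2$.

The isotropic Fisher information has nontrivial null directions as well. For any smooth $A$, the function $\delta f=Af'-\frac12A'f$ solves the linearization of (2) when

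$$\delta Q=\tfrac12A'''+2QA'+Q'A .\tag{9}$$

This is the Lax identity [13]. For $h=0$, the choice $A=2U-4\lambda$ gives $\delta U=U'''+6UU'$, the infinitesimal Korteweg–de Vries flow used in [7]. Since $A$ is constant in the static regions, only phases change, and $\delta N_{\mathbf k}=0$. For $\xi=1/6$ and $m>0$ this is an allowed variation of $a^2=U/m^2$. It is not a time translation unless $U$ is constant, because $U'$ would then solve a homogeneous linear equation with zero initial data.

### B. Anisotropic case

#### 1. Recovery of the history

Let $(a,h)$ satisfy (C1) and (C2). Let $(\tilde a,\tilde h)$ be any history with the same $N_{\mathbf k}$ on a nonempty open set of momenta. We show in four steps that it is a translate of $(a,h)$.

*Step 1: the out frequencies agree.* By (6) and analytic continuation,

$$E^2\tilde\omega_{\rm out}^2=\tilde E^2\omega_{\rm out}^2$$

for all complex $(\lambda,y)$. The right side vanishes to odd order on the plane $\omega_{\rm out}^2=0$, so $\tilde\omega_{\rm out}^2$ vanishes there too. Both are affine functions in which $\lambda$ has coefficient one, so they are equal. Thus $\tilde h^+=h^+$, $\tilde\Delta=\Delta$ and $\tilde E=E$. On the line $y_0+sv$, Eq. (5) gives

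$$\Phi(z,s):=\frac{\tilde W(z,s)}{W(z,s)}=\frac{W(-z,s)}{\tilde W(-z,s)}.\tag{10}$$

*Step 2: $\Phi$ does not depend on $s$.* Use the first quotient when $\operatorname{Re}z\ge0$ and the second when $\operatorname{Re}z\le0$. By (7), $\Phi$ is holomorphic for large $|z|$ and $|s|<1$, and tends to $1$. It therefore extends to $z=\infty$. By (Z1), its poles and zeros in $s$ satisfy the conditions on poles in the Lemma.

If $z$ is admissible for both histories, (Z3) and (10) show that $W(z,\cdot)$ and $\tilde W(z,\cdot)$ have the same large zeros, with multiplicities. Both have order less than one, so Hadamard's factorization theorem makes $\Phi(z,\cdot)$ rational.

By the Lemma, both $\Phi$ and $1/\Phi$ are polynomials in $s$. Hence $\Phi=\Phi(z)$, first for large $z$ and then, by continuation, as a meromorphic function on $z\ne0$.

*Step 3: $\Phi$ comes from a time translation.* A pole of $\Phi$ at $z_0\neq0$ would force $W(z_0,\cdot)\equiv0$, contrary to (Z4). Since $\Phi(z)\Phi(-z)=1$, there are no zeros either. So $\Phi=e^{\ell(1/z)}$, with $\ell$ entire and $\ell(0)=0$.

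The product

$$W(z,0)\,W(\hat z,0)=\psi'(T)^2-(\kappa_-^2-\Delta)\,\psi(T)^2$$

is a nonzero entire function of $\kappa_-$ of exponential type. So is its counterpart for the second history, and the two have the same zeros. Hadamard's theorem gives

$$\ell(1/z)+\ell(4z/\Delta)=c_0+c_1\Big(z+\frac{\Delta}{4z}\Big).$$

Comparing Laurent coefficients yields $\Phi=e^{c_1\Delta/(4z)}$. The constant $c_1$ is real because $\Phi$ is real on the real axis.

Delaying a history by $\tau$ multiplies $W$ by $e^{(\kappa_--\kappa_+)\tau}=e^{\tau\Delta/(2z)}$. Enlarging the time interval to accommodate the delay multiplies $W$ and $\tilde W$ by the same factor. After translating the second history, we therefore have $\tilde W=W$.

*Step 4: the metrics agree.* The values of $W$ at $z$ and $\hat z$ are $\psi'(T)\pm\kappa_+\psi(T)$. They determine $\psi'(T)/\psi(T)$, which for $\operatorname{Re}\kappa_->0$ is the Weyl function of the half-line $(-\infty,T]$. The Borg–Marchenko theorem states that a bounded real potential on a half-line is determined by its Weyl function [14]. Thus $\tilde V+s\tilde q=V+sq$ for every real $s$.

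The translation used carries $\tilde q$ to the nonzero, compactly supported function $q$. It is therefore the same for all $y_0$. Varying $y_0$ in $V=U+y_0\cdot h$ gives $\tilde h=h$ and $\tilde U=U$.

If $\xi\neq1/6$, Eq. (3) is a second-order equation for $a$ with initial data $a=1$, $a'=0$. If $\xi=1/6$ and $m>0$, it gives $a$ algebraically. We have proved our main result.

> **Theorem 1.** Let a history satisfy (C1) and (C2). If any other history has the same $N_{\mathbf k}$ on a nonempty open set of momenta, then there is a constant $\tau$ such that $\tilde h(\eta+\tau)=h(\eta)$ for all $\eta$. Unless $m=0$ and $\xi=1/6$, also $\tilde a(\eta+\tau)=a(\eta)$.

None of these restrictions can be removed. Section IV A gives counterexamples without (C2). Without (C1), $\omega_{\rm in}=\omega_{\rm out}$, and time reversal exchanges $M_{11}$ and $M_{22}$ while leaving $E$ unchanged. The history $(a(-\eta)/a_+,h(-\eta))$ then has the same spectrum. For $m=0$ and $\xi=1/6$, the function $a$ does not appear in (2).

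#### 2. Null space of the Fisher information

An injective map can have a singular derivative, so the Fisher matrix needs its own argument. Let $\delta$ denote the derivative along a smooth family of histories with a common interval $[0,T]$, taken at a history satisfying (C1) and (C2). Suppose that $\delta N_{\mathbf k}=0$ on a nonempty open set.

*Step 1: the out frequencies are stationary.* Equation (6) gives $2\omega_{\rm out}^2\,\delta E=E\,\delta(\omega_{\rm out}^2)$ identically. Where $\kappa_+=0$ we have $E=W(z,s)W(-z,s)$, which is not identically zero in $s$, by (Z4). So the affine function $\delta(\omega_{\rm out}^2)=\delta\Delta$ of $y$ vanishes on each of our lines, and hence everywhere. It follows that $\delta E=0$ and that $\delta Q=\delta V+s\,\delta q$ is supported in $[0,T]$.

Let $G(\eta,t)=\psi(\min(\eta,t))\,\chi(\max(\eta,t))/W$ be the Green function. Variation of constants and (5) give

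$$\sigma(z,s):=\frac{\delta W}{W}=-\int_0^T\delta Q(t)\,G(t,t)\,dt,\qquad \sigma(-z,s)=-\sigma(z,s).\tag{11}$$

*Step 2: for admissible $z$, $\max|G|$ stays bounded as $s\to\pm i\infty$.* Otherwise, choose $s_n\to\pm i\infty$ and $t_n$ such that the maximum of $|G(\cdot,t_n)|$ diverges. Let $f_n$ be $G(\cdot,t_n)$ divided by this maximum. It solves (2), with a point source whose strength tends to zero, and obeys $f_n'(0)=\kappa_-f_n(0)$ and $f_n'(T)=-\kappa_+f_n(T)$.

Multiplying by $\bar f_n$, integrating and taking the real part removes the term in $s_n$ and bounds $f_n$ in $H^1$. As in the proof of (Z2), a subsequence converges uniformly to some $f\ne0$ that vanishes on $[t_1,t_2]$.

On $[0,t_1]$ and $[t_2,T]$, the limit is a multiple of $\psi$ and of $\chi$, respectively. These solutions have no zeros there, because their conserved currents $\operatorname{Im}(\bar\psi\psi')$ and $\operatorname{Im}(\bar\chi\chi')$ are nonzero. So $f=0$, a contradiction.

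*Step 3: $\sigma$ is a polynomial in $s$.* For admissible $z$, each pole of $\sigma(z,\cdot)$ is a common zero of $W(z,\cdot)$ and $W(-z,\cdot)$, by (11). There are finitely many, by (Z3). Clearing them leaves an entire function of order at most $1/2$, which is polynomially bounded on the imaginary axis by Step 2. The Phragmén–Lindelöf principle makes it a polynomial, so $\sigma(z,\cdot)$ is rational.

By (7), (11) and (Z1), $\sigma$ satisfies the other hypotheses of the Lemma. It is therefore a polynomial in $s$ for large $z$. By continuation and (Z4), the same holds for every $z\ne0$.

*Step 4: the variation has the form (9), with $A$ polynomial in $s$.* Fix an admissible $z$ and define polynomials $p_\pm(s)$ by

$$2\kappa_+p_+=\sigma(z,s)-\sigma(\hat z,s),\qquad 2\kappa_-p_-=-\sigma(z,s)-\sigma(\hat z,s).$$

Then $\delta W=(\kappa_+p_+-\kappa_-p_-)W$ for all four choices of the signs of $\kappa_\pm$. Equivalently, $\delta M=p_+J(T)M-p_-MJ(0)$. The traceless matrix

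$$X=\delta Y\,Y^{-1}+p_-YJ(0)Y^{-1}=\begin{pmatrix}B&A\\C&-B\end{pmatrix}$$

is entire of order at most $1/2$ in $s$. It satisfies

$$X'=[J,X]+\delta J,\qquad X(0)=p_-J(0),\qquad X(T)=p_+J(T).$$

In components, the differential equation gives $B=-A'/2$, $C=-A''/2-QA$ and Eq. (9).

For solutions $f_1,f_2$ of (2), put

$$F(f_1,f_2)=Cf_1f_2-B(f_1f_2)'-Af_1'f_2' .$$

Then $F'=-\delta Q\,f_1f_2$. The boundary values of $X$ give $F(\psi,\chi)(0)=\kappa_-p_-W$ and

$$F(\psi,\psi)=-\int_0^\eta\delta Q\,\psi^2,\qquad F(\chi,\chi)=\int_\eta^T\delta Q\,\chi^2.\tag{12}$$

Substituting into the algebraic identity $-AW^2=\chi^2F(\psi,\psi)-2\psi\chi F(\psi,\chi)+\psi^2F(\chi,\chi)$, we find

$$A(\eta)=\int_0^T\!\operatorname{sgn}(\eta-t)\,\delta Q(t)\,G(\eta,t)^2dt+2G(\eta,\eta)\Big[\kappa_-p_--\int_0^\eta\!\delta Q(t)\,G(t,t)\,dt\Big].$$

By Step 2 this is polynomially bounded for large imaginary $s$, uniformly in $\eta$. Hence $A=\sum_nA_n(\eta)s^n$ is a finite sum with smooth coefficients.

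*Step 5: the variation is a time translation.* Let $I$ be a component of $\{q\ne0\}$. The only bounded solution of $2qu'+q'u=0$ on $I$ is zero, since $qu^2$ is constant and $q$ vanishes at the ends of $I$.

If the degree $n$ of $A$ on $I$ were positive, the coefficient of $s^{n+1}$ in (9) would give this equation for $A_n$. So $A=A_0$ on $I$, and (9) splits there into

$$\delta q=2qA_0'+q'A_0,\qquad \delta V=\tfrac12A_0'''+2(\lambda+V)A_0'+V'A_0 .$$

The first equation shows that $A_0$ is the same on $I$ for all admissible $z$. Subtracting the second equation at two values of $\lambda$ then gives $A_0'=0$. Thus $A=\tau$ on $I$, with $\tau$ independent of $z$ and $s$.

At a point $\eta_0\in I$, it follows that

$$F(\psi,\psi)=-\tau(Q\psi^2+\psi'^2)=-\tau\int_0^{\eta_0}Q'\psi^2,$$

and similarly for $\chi$. Put $D=\delta Q-\tau Q'$, which does not depend on $z$. Equation (12) becomes

$$\int_0^{\eta_0}D\,\psi^2=0,\qquad\int_{\eta_0}^TD\,\chi^2=0 .$$

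These integrals are entire in $\kappa_-$ and $\kappa_+$, respectively, so they vanish identically.

For fixed real $s$, the transformation operator [14] represents $\psi$ as $e^{\kappa_-\eta}+\int_{-\eta}^{\eta}K_0(\eta,t)e^{\kappa_-t}dt$, with a continuous kernel independent of $\kappa_-$. Squaring gives

$$\psi^2=e^{2\kappa_-\eta}+\int_{-\eta}^\eta K(\eta,t)\,e^{2\kappa_-t}dt$$

with $K$ bounded. Uniqueness of the Laplace transform yields $D(t)+\int_t^{\eta_0}K(\eta,t)D(\eta)\,d\eta=0$ for $0<t<\eta_0$. This Volterra equation forces $D=0$ on $[0,\eta_0]$. The same argument with $\chi$ covers $[\eta_0,T]$.

So $\delta q=\tau q'$ and $\delta V=\tau V'$. The first relation fixes $\tau$ independently of $y_0$, and hence $\delta h=\tau h'$ and $\delta U=\tau U'$. Finally, $\delta a-\tau a'$ solves the homogeneous linearization of (3) and vanishes in the past. It is zero unless $m=0$ and $\xi=1/6$.

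Call a variation *trivial* if it is a time translation, plus an arbitrary change of $a$ in the massless conformal case. If no nonzero combination of $d$ parameter derivatives is trivial, we have shown that the functions $\partial_\mu N_{\mathbf k}$ are linearly independent. They are real analytic for $\mathbf k\ne0$, so $\det(\partial_\mu N_{\mathbf k_i})\neq0$ for almost every $(\mathbf k_1,\dots,\mathbf k_d)$. At such momenta $N_{\mathbf k_i}>0$, because the parameter derivatives of the nonnegative function $N_{\mathbf k}$ vanish at its zeros. With (4), this proves:

> **Theorem 2.** At a history satisfying (C1) and (C2), the only variations with $\delta N_{\mathbf k}=0$ on a nonempty open set of momenta are the trivial ones. For any $d$ parameters that are independent modulo trivial variations, the Fisher matrix of $d$ modes is positive definite for almost every choice of their momenta. No smaller number of modes suffices.

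#### 3. Estimation from finitely many modes

Consider a smooth family of histories with $\theta$ in a compact set $\Theta\subset\mathbb R^d$. Assume that the hypotheses of Theorem 2 hold at every $\theta$, and that no two members are related by the ambiguities in Theorem 1. Fix any nonempty open window of momenta.

By Theorem 2, each $\theta$ has a neighborhood on which the occupations of $d$ modes in the window are smooth coordinates. Finitely many of these neighborhoods cover $\Theta$. The pairs $(\theta,\theta')$ that share none of them form a compact set. By Theorem 1, each such pair is separated by one mode in the window, and so are all nearby pairs.

Finitely many modes therefore give an injective immersion $\theta\mapsto\mathbf N(\theta)=(N_{\mathbf k_i})_i$. By compactness its inverse is Lipschitz, with some constant $L$.

Let $\bar{\mathbf n}$ be the mean counts from $n$ independent repetitions, and let $\hat\theta\in\Theta$ minimize $|\mathbf N(\hat\theta)-\bar{\mathbf n}|$. Then $|\hat\theta-\theta|\le2L|\bar{\mathbf n}-\mathbf N(\theta)|$, so

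$$\big\langle|\hat\theta-\theta|^2\big\rangle\le\frac{4L^2}{n}\sum_iN_{\mathbf k_i}(1+N_{\mathbf k_i}).$$

Particle counting thus estimates all the parameters jointly at the standard rate, uniformly over $\Theta$.

## V. Conclusions

The direction dependence found perturbatively in [5] carries enough information to determine the whole metric. Under (C1) and (C2), particle numbers in an arbitrarily small momentum window fix the history up to a time translation, and the Fisher information has no other null direction. The phase measurement needed in the isotropic case [6,7] becomes unnecessary. Minimal and conformal couplings behave alike in this respect, with the single exception of the massless conformal field.

Our proofs require the evolution to have finite duration. They apply to the massive model of [5] once its $\tanh$ and Gaussian tails are smoothly cut off, at arbitrarily early and late times, but we have not treated the uncut tails. We also give no stability bound that is uniform over all histories: the constant $L$ depends on the family and the window, and it can be large for weak anisotropy.
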